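\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Acal}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title[ASYMPTOTIC COMPLETENESS FOR FIRST-ORDER SYSTEMS]{ASYMPTOTIC COMPLETENESS FOR FIRST-ORDER SYSTEMS: BEYOND THE STRONGLY PROPAGATIVE CASE}
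\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35P25; Secondary 35L40, 47A40, 76W05}
\keywords{first-order systems, non-constant deficit, wave operators, limiting absorption principle, singular continuous spectrum, magnetohydrodynamics}

\begin{abstract}
Consider the Hermitian system
$$L=E(x)^{-1}\Big(\sum_{j=1}^nM_jD_j+M_0+V(x)\Big),\qquad x\in\Rn,$$
where $E-I$ and $V$ are continuous, of short range and of arbitrary size. The classical scattering theory of such systems requires the principal symbol to have constant rank. We drop this requirement, and with it the relative compactness of the perturbation. Under a transversality condition on the group velocities at infinite frequency, and off an explicit set of energies, we prove the Limiting Absorption Principle, the discreteness of the eigenvalues, the absence of singular continuous spectrum and the completeness of the wave operators. Two further results determine the scope of the theory:
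\begin{itemize}
\item The condition holds for almost every system in every dimension, and for three-dimensional magnetohydrodynamics.
\item Completeness is false for general symmetric hyperbolic systems. We construct one in $\RR^3$, with $M_0=V=0$ and $E-I$ in the Schwartz class, that has singular continuous spectrum and incomplete wave operators.
\end{itemize}
\end{abstract}
\maketitle

\section{\textbf{INTRODUCTION}}

Linear waves in an inhomogeneous anisotropic medium obey an equation $i\partial_tu=Lu$, where $u(x,t)\in\CC^K$, $x\in\Rn$, $n\ge2$, and
\begin{equation}\label{eqL}
L=E(x)^{-1}(L_0+V(x)),\qquad L_0=\sum_{j=1}^nM_jD_j+M_0,\quad D_j=\frac1i\frac{\partial}{\partial x_j}.
\end{equation}
The constant matrices $M_j$ are Hermitian. Throughout, $E(x)$ and $V(x)$ are continuous and Hermitian, $E(x)$ is positive definite, and for some $\gamma\in(0,1]$
\begin{equation}\label{eqSR}
|E(x)-I|+|V(x)|\le C(1+|x|)^{-1-\gamma}.
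\end{equation}
Then $L$ is self-adjoint, with the domain of $L_0$, in the space $\Hcal_E$, which is $\Lcal^2(\Rn,\CC^K)$ with the scalar product $(Eu,v)$.

The basic question of scattering theory, raised for these systems by Wilcox \cite{Wi}, is whether every solution orthogonal to the bound states behaves like a free solution as $t\to\pm\infty$. The classical answers assume that the system is \emph{strongly propagative}, that is, $\sum\xi_jM_j$ has constant rank for $\xi\ne0$. The slowness surfaces are then bounded, and the problem reduces to a compact perturbation. This assumption is restrictive. It fails for magnetohydrodynamics, and in high dimensions it fails for almost every system (Remark~\ref{remrare}). When it fails, arbitrarily short waves exist at a fixed energy, and even a compactly supported perturbation is not compact on them.

In this paper we do the following.
\begin{itemize}
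\item We introduce the systems that are \emph{microhyperbolic at infinity} (Definition~\ref{defmicro}). They include the homogeneous strongly propagative systems, the elliptic systems, linearized magnetohydrodynamics, and an open set of full measure among all systems (Section~\ref{secclass}).
\item For these systems and all $E,V$ satisfying \eqref{eqSR}, we prove the Limiting Absorption Principle (LAP), the discreteness of the eigenvalues and the absence of singular continuous spectrum (Theorem~\ref{thmLAP}). The excluded set of energies is explicit, and it is finite for generic systems and whenever $V=0$.
\item We deduce spacetime estimates and the existence and completeness of the wave operators (Theorem~\ref{thmAC}).
\item We show that for arbitrary symmetric hyperbolic systems the answer to the basic question is negative, even for Schwartz perturbations (Theorem~\ref{thmcounter}).
\end{itemize}

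Our substitute for compactness is causality in a space variable. Near each direction at infinite frequency, the free resolvent is a Volterra operator in a suitable coordinate, up to a term that is controlled by the radiated energy (Proposition~\ref{propVolterra}). Conservation of energy disposes of that term, and Gronwall's inequality inverts the Volterra part however large the perturbation is.

For uniformly and strongly propagative systems, completeness goes back to Schulenberger and Wilcox \cite{SW} and Birman \cite{Bi}, and the LAP to work that includes \cite{Ta1,We}. Our starting point is the paper of Ben-Artzi and Umeda \cite{BU}. It obtains the LAP for isotropic systems, and for homogeneous strongly propagative systems on a subspace determined by the set of eigenvalue crossings. It leaves the general nonhomogeneous system aside. No hypothesis on the crossings at finite frequency is needed below. When the energy surfaces are compact, the LAP off a discrete set also follows from the Mourre theory of G\'erard and Nier \cite{GN}, from which we borrow the definition of thresholds by stratification.

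Without constant rank much less is known. The existence of the wave operators and the asymptotics of free waves were studied in \cite{Av,AC,Mu}. Tamura \cite{Ta2} proved the LAP for linearized magnetogasdynamics, to our knowledge in two space dimensions. We know of no earlier completeness theorem for a general class of such systems with large perturbations.

The reduction of a constant coefficient operator to ordinary differential operators along several directions is due to Agmon and H\"ormander \cite{Ag,AH}; see also \cite{BS}. Once the Fredholm property is established, we follow the scheme of \cite{Ag}, in the form used in \cite{BU}. The counterexample is built on a complex solution of the equations by which Herbst and Skibsted \cite{HS} describe the possible decay rates of eigenfunctions.

Three matters are not settled here. We do not treat discontinuous $E$, which the classical theory allows. Our condition is not claimed to be necessary for completeness. The perturbation in the counterexample does not have compact support.

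\section{\textbf{THE CLASS OF UNPERTURBED OPERATORS}}\label{secclass}

We write
$$M(\xi)=\sum_{j=1}^n\xi_jM_j,\qquad H(\xi,\sigma)=M(\xi)+\sigma M_0,\qquad H(\xi)=H(\xi,1),$$
so that $L_0=H(D)$.

Let $G$ be any affine map from $\RR^l$ to the Hermitian $K\times K$ matrices, and put $d(G)=\min_\zeta\dim\ker G(\zeta)$. By Rellich's theorem \cite[Section II.6]{Ka}, on each line we have
\begin{equation}\label{eqRellich}
G(\zeta+t\theta)=\sum_{k=1}^K\mu_k(t)P_k(t).
\end{equation}
Here the \emph{branches} $\mu_k$ and the mutually orthogonal rank-one projections $P_k$ are real-analytic in $t$. At least $d(G)$ branches vanish identically. Differentiating $GP_j=\mu_jP_j$ shows that
\begin{equation}\label{eqFH}
P_k(\partial_\theta G)P_j=\delta_{kj}\,\mu_k'P_k\quad\text{at every point where }\mu_k=\mu_j.
\end{equation}

\begin{defn}\label{defmicro}
The map $G$ is \emph{microhyperbolic} at $\zeta_0$ in the direction $\theta$ if there is $c>0$ with the following property. For $|\zeta-\zeta_0|<c$, all but $d(G)$ of the branches in \eqref{eqRellich} with $|\mu_k(0)|<c$ satisfy $|\mu_k'(0)|\ge c$.

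The operator $L_0$ is \emph{microhyperbolic at infinity} if, for each unit vector $\omega\in\Rn$, the map $H(\xi,\sigma)$ is microhyperbolic at $(\omega,0)$ in some direction $(\theta,0)$, which may depend on $\omega$.
\end{defn}

We set $d=d(H)$, the number of \emph{static modes}. The condition says that the other short waves of bounded energy, with wave vector near the direction $\omega$, cross a fixed family of hyperplanes at speeds bounded away from zero. They may cross it in both senses, and their multiplicities may change. The case of a single sense is the notion of microhyperbolicity used by Ivrii \cite{Iv}:

\begin{claim}\label{claimdef}
If $\ker G(\zeta_0)=0$, or if the form $\partial_\theta G$ is positive definite on $\ker G(\zeta_0)$, then $d(G)=0$ and $G$ is microhyperbolic at $\zeta_0$ in the direction $\theta$.
\end{claim}
\begin{proof}
For $\zeta$ near $\zeta_0$, the unit eigenvectors with small eigenvalues are close to $\ker G(\zeta_0)$. Now use \eqref{eqFH} with $k=j$.
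\end{proof}

Call $\lambda\in\RR$ a \emph{threshold} if, for some $\xi\in\Rn$, the space $\ker(H(\xi)-\lambda)$ is nontrivial and no $M(\theta)$ is positive definite on it. Let $\Tcal$ be the set of thresholds.

\begin{claim}\label{claimthr}
The set $\Tcal$ is finite. If $M_0=0$, then $\Tcal\subseteq\{0\}$.
\end{claim}
\begin{proof}
For $k\ge1$ the set $\{(\xi,\lambda):\dim\ker(H(\xi)-\lambda)=k\}$ is semi-algebraic, hence a finite union of smooth semi-algebraic manifolds. On each of them the function $\lambda$ has finitely many critical values \cite[Chapter 9]{BCR}, and the projection $P$ on the kernel is smooth. At a noncritical point there is a tangent vector $(\theta,1)$. Differentiating $(H-\lambda)P=0$ along it gives $PM(\theta)P=P$. If $M_0=0$ and $\lambda\ne0$, take $\theta=\xi/\lambda$.
\end{proof}

\subsection{\textbf{EXAMPLE: CRYSTALS AND DIRAC OPERATORS}}
If $\dim\ker M(\omega)=d$ for all $\omega\ne0$, the condition in Definition~\ref{defmicro} is void. This covers all homogeneous strongly propagative systems, and all elliptic systems with arbitrary $M_0$.

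\subsection{\textbf{EXAMPLE: ALMOST EVERY SYSTEM}}

\begin{prop}\label{propgeneric}
For all $n$ and $K$ there is an open set of full measure of $n$-tuples $(M_1,\dots,M_n)$ of Hermitian matrices such that, for every $M_0$, the operator $L_0$ is microhyperbolic at infinity and $d=0$. The same holds within the real symmetric $n$-tuples.
\end{prop}
\begin{proof}
Consider the tuples such that, for each unit vector $\omega$, some $M(\theta)$ is positive definite on $\ker M(\omega)$. They satisfy the conclusion, by Claim~\ref{claimdef}. They form an open set, because the kernel is upper semicontinuous and the sphere is compact.

The matrices of nullity $k$ form a manifold. Its tangent space at a matrix with kernel projection $P$ is $\{X:PXP=0\}$. The map $(M_1,\dots,M_n,\omega)\mapsto M(\omega)$ is a submersion. By parametric transversality, for almost every tuple the map $\omega\mapsto M(\omega)$ on the sphere is transversal to all these manifolds. This means that $PM(\theta)P$ ranges over all Hermitian (respectively, real symmetric) forms on $\ker M(\omega)$. In particular it can be made positive definite.
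\end{proof}

\begin{rem}\label{remrare}
Let $K=2^b\cdot(\text{odd})$ and $n>2b+1$. By the theorem of Adams, Lax and Phillips \cite{ALP}, $M(\omega)$ is singular for some $\omega\ne0$. A strongly propagative system then has $\det M\equiv0$, so these systems form a null set.
\end{rem}

\subsection{\textbf{EXAMPLE: MAGNETOHYDRODYNAMICS}}\label{subMHD}
Take a compressible, perfectly conducting gas at rest in $\RR^3$, with constant pressure, in a uniform magnetic field along the third basis vector $\mathbf e_3$. Let its density $\varrho(x)$ tend to $1$ at infinity. In suitable units the perturbations $q,v,b$ of pressure, velocity and field satisfy
\begin{equation}\label{eqMHD}
\partial_tq=-a\operatorname{div}v,\quad \varrho\,\partial_tv=-a\nabla q+(\operatorname{curl}b)\times\mathbf e_3,\quad \partial_tb=\operatorname{curl}(v\times\mathbf e_3),
\end{equation}
where $a>0$. This has the form \eqref{eqL} with $M_0=V=0$, $E=\operatorname{diag}(1,\varrho I_3,I_3)$ and
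$$M(\xi)(q,v,b)=\big(a\,\xi\cdot v,\ \ (aq+b_3)\xi-\xi_3b,\ \ (\xi\cdot v)\mathbf e_3-\xi_3v\big).$$
The characteristic polynomial is
$$z\,(z^2-\xi_3^2)\,\big(z^4-(1+a^2)|\xi|^2z^2+a^2|\xi|^2\xi_3^2\big).$$
Thus $d=1$, and the rank drops from $6$ to $2$ on the plane $\xi_3=0$. Near a unit vector of this plane the small eigenvalues are $0$, $\pm\xi_3$ and $\pm\xi_3g(\xi)$, with $g$ smooth and positive. Hence $L_0$ is microhyperbolic at infinity, with $\theta=\mathbf e_3$.

\subsection{\textbf{EXAMPLE: SYSTEMS IN THE PLANE}}\label{subplane}
Let $n=2$ and $M_0=0$. By Rellich's theorem the eigenvalues are locally of the form $|\xi|\nu_k(\arg\xi)$, with $\nu_k$ analytic. So $L_0$ is microhyperbolic at infinity exactly when each $\nu_k\not\equiv0$ has only simple zeros. See Remark~\ref{remplane} for the opposite case.

\section{\textbf{WEIGHTED SPACES and BASIC NOTATION}}

Let $\jb x=(1+|x|^2)^{1/2}$. The space $\Lcal^{2,s}$ of $\CC^K$-valued functions has the norm $\|u\|_s=\|\jb x^su\|_{\Lcal^2}$. We write $(\cdot,\cdot)$ for the $\Lcal^2$ product and for the pairing of $\Lcal^{2,-s}$ with $\Lcal^{2,s}$. The product in $\CC^K$ is written $v^*u$. The unitary Fourier transform is $\widehat u$, the bounded operators from $X$ to $Y$ form $B(X,Y)$, and $1_I(L)$ is a spectral projection.

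A \emph{cutoff} is a smooth function $\chi:\Rn\to[0,1]$ that is homogeneous of degree zero for large $|\xi|$. The operator $\chi(D)$ is bounded on every $\Lcal^{2,s}$.

\begin{claim}\label{claimcompact}
Let $s>0$ and let $W$ be a continuous matrix function with $\jb x^{2s}W(x)\to0$ at infinity. Then $[\chi(D),W]$ is compact from $\Lcal^{2,-s}$ to $\Lcal^{2,s}$. If $\chi$ has compact support, so is $\chi(D)W$.
\end{claim}
\begin{proof}
Both operators have norm at most $C\sup\jb x^{2s}|W|$, so we may take $W\in C_0^\infty$. They are then pseudodifferential operators of negative order whose symbols decrease rapidly in $x$.
\end{proof}

\section{\textbf{SPECTRAL STRUCTURE of the UNPERTURBED OPERATOR}}\label{secfree}

\subsection{\textbf{THE SYMBOL ALONG A LINE}}
The individual projections $P_k$ admit no uniform regularity as the line varies, since branches may nearly cross. The following lemma shows that the combinations we need are nevertheless regular.

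\begin{lem}\label{lemline}
Let $G(t,\eta)=tN+G(0,\eta)$ be microhyperbolic at $(0,\eta_0)$ in the direction of the $t$-axis, and put $m=\dim\ker G(0,\eta_0)-d(G)$. There are $\rho,\delta,c,C>0$ such that the following holds for real $t,\eta,\lambda$ with $|t|<\rho$, $|\eta-\eta_0|<\delta$, $|\lambda|<\delta$.
\begin{enumerate}
\item[(a)] Exactly $d(G)$ branches of $G(\cdot,\eta)$ vanish identically. The sum $\Pi(t,\eta)$ of their projections is continuous in $(t,\eta)$.
\item[(b)] Exactly $m$ of the other branches, say $\mu_1,\dots,\mu_m$, take the value $\lambda$ in $(-\rho,\rho)$. Each does so at one point $t_k$, and $|\mu_k'(t_k)|\ge c$. Put $Q_k=P_k(t_k)/\mu_k'(t_k)$ and $S(t,z)=(G(t,\eta)-z)^{-1}+z^{-1}\Pi(t,\eta)$. Then
$$\Big|S(t,\lambda)-\sum_{k=1}^m\frac{Q_k}{t-t_k}\Big|\le C.$$
\item[(c)] With $e_k=\operatorname{sgn}\mu_k'(t_k)$, the matrix $a(\lambda,y)=\sum_{k=1}^me_ke^{it_ky}Q_k$ satisfies
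\begin{equation}\label{eqa}
|a(\lambda,y)|\le C,\qquad|\partial_\lambda a(\lambda,y)|\le C(1+|y|),\qquad y\in\RR.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: all the nearby poles are real.} Decrease $c$ in Definition~\ref{defmicro} so that the nonzero eigenvalues of $G(0,\eta_0)$ have modulus greater than $2c$. For small $\rho$ and $\delta$, exactly $d(G)+m$ branches stay in $(-c,c)$ for $|t|\le\rho$, and the rest stay outside it. Of the former, $d(G)$ vanish identically, and the others satisfy $|\mu_k'|\ge c$.

Write $\det(G-z)=(-z)^{d(G)}p(t,\eta,z)$. The polynomial $p$ is the product of $\mu_k(t)-z$ over the branches that do not vanish identically. Thus $p(\cdot,\eta_0,0)$ has a zero of order $m$ at $0$. Fix $\rho$ so that it has no other zero in the complex disc $|t|\le\rho$. Then take $\delta<c$ so small that, for $|\eta-\eta_0|\le\delta$:
\begin{itemize}
\item for complex $|z|\le\delta$, $p(\cdot,\eta,z)$ has no zero on $|t|=\rho$, and therefore has $m$ zeros inside;
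\item each of $\mu_1,\dots,\mu_m$ takes every value in $[-\delta,\delta]$ on $(-\rho,\rho)$.
\end{itemize}
For real $z=\lambda$ the zeros in the disc are then exactly the real points $t_1,\dots,t_m$.

\emph{Step 2: proof of (a) and (b).} By the spectral theorem,
$$\Pi=\frac{p(t,\eta,G)}{p(t,\eta,0)},\qquad S=\frac{q(t,\eta,z)(I-\Pi)}{p(t,\eta,z)},$$
where $q$ is the matrix polynomial $(p(t,\eta,z)-p(t,\eta,G))(G-z)^{-1}$. These formulas extend $\Pi$ and $S$ to complex $t$. By Step 1, any pole of $\Pi$ in the disc is real. But $|\Pi|\le1$ on the real axis, so there is none. Cauchy's formula on $|t|=\rho$ now gives (a).

On this circle $S$ is uniformly bounded and holomorphic in $z$. By \eqref{eqRellich}, the principal parts of $S(\cdot,\lambda)$ in the disc add up to $\sum Q_k/(t-t_k)$. The $t_k$ stay at a positive distance from the circle, so (b) follows from the maximum principle.

\emph{Step 3: separation of the two senses of propagation.} For $\im z>0$, let $F(z)$ be the sum of the residues of $S(\cdot,z)$ in the upper half of the disc. For $\im z<0$, let it be the sum in the lower half. Integrating over the boundary of the half-disc, we see that $F$ is holomorphic off the real axis and that $|F(z)|\le C/|\im z|$.

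For $z$ near a real $\lambda$, the $m$ zeros of $p$ are $t_k(z)=\mu_k^{-1}(z)$, and $\im t_k(z)$ has the sign of $e_k\im z$. So, on both sides of the axis,
$$F(z)=\sum_{e_k=1}\frac{P_k(t_k(z))}{\mu_k'(t_k(z))}.$$
Hence $F$ is holomorphic in the whole disc $|z|<\delta$. On a circle $|z|=\delta'<\delta$ we have $|\delta'^2-z^2|=2\delta'|\im z|$. The maximum principle for $(\delta'^2-z^2)F(z)$ therefore bounds $F$ in a smaller disc, uniformly in $\eta$.

\emph{Step 4: proof of (c).} Let $J_j(z)=(2\pi i)^{-1}\oint_{|t|=\rho}t^jS(t,z)\,dt$ for $j=0,1$, and let $\Acal=J_1N$. After decreasing $\delta$, the functions $F,J_0,\Acal$ and their $z$-derivatives are uniformly bounded. For real $\lambda$,
$$a(\lambda,0)=2F(\lambda)-J_0(\lambda),\qquad\Acal(\lambda)=\sum t_kQ_kN.$$
We have $Q_kNQ_j=\delta_{kj}Q_k$. If $t_k=t_j$, this is \eqref{eqFH}. Otherwise it follows from
$$(t_k-t_j)Q_kNQ_j=Q_k\big(G(t_k,\eta)-G(t_j,\eta)\big)Q_j=0.$$
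Consequently $e^{iy\Acal}=I+\sum(e^{it_ky}-1)Q_kN$ is uniformly bounded, and $a(\lambda,y)=e^{iy\Acal(\lambda)}a(\lambda,0)$. Duhamel's formula gives $|\partial_\lambda e^{iy\Acal}|\le C|y|$, which proves \eqref{eqa}.
\end{proof}

\subsection{\textbf{THE FREE RESOLVENT}}\label{subpatch}
From here through Section~\ref{secwave}, $L_0$ is microhyperbolic at infinity. By Lemma~\ref{lemline}(a), the projection on $\ker H(\xi,\sigma)$, taken where this kernel has dimension $d$, has a limit $\Pi_\omega$ at each point $(\omega,0)$. This limit is continuous in $\omega$.

Let $\Ucal_0=\RR\setminus(\Tcal\cup\{0\})$ and fix $\lambda_0\in\Ucal_0$. Compactify $\Rn$ by the sphere at infinity. To each point of the compactification we attach linear coordinates $\xi=(t,\eta)$, with dual coordinates $x=(y,x')$, and a neighborhood $\Ocal$, called a \emph{patch}.

At a finite point, $H-\lambda_0$ is microhyperbolic by Claim~\ref{claimdef}, and $d(H-\lambda_0)=0$. We take the $t$-axis in the corresponding direction, and let $\Ocal$ be the box of Lemma~\ref{lemline} centered at this point.

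At a point $\omega$ at infinity, $\theta$ and $\omega$ can be taken linearly independent. Indeed, if $\dim\ker M(\omega)=d$, any $\theta$ will do. Otherwise more than $d$ branches vanish along $\RR\omega$, so $\theta$ is not parallel to $\omega$. Choose coordinates with $\theta=(1,0)$, $\omega=(0,\eta_0)$ and $|\eta_0|=1$. For $r=|\eta|$,
$$H(t,\eta)-\lambda=r\big(H(t/r,\eta/r,1/r)-\lambda/r\big).$$
Apply Lemma~\ref{lemline} to $H(t,\eta,\sigma)$, with transversal variables $(\eta,\sigma)$, and set
$$\Ocal=\{|t|<\rho r,\ |\eta/r-\eta_0|<\delta/2,\ r>r_0\},$$
with $r_0$ large. The scaling multiplies $t_k$ by $r$, preserves $Q_k$, and divides the bound in (b) by $r$. It replaces $a(\lambda,y)$ by $a(\lambda/r,ry)$, which preserves \eqref{eqa}.

In both cases, for $\xi\in\Ocal$ and $\lambda$ near $\lambda_0$, formula \eqref{eqRellich} gives the identity of distributions in $t$
\begin{equation}\label{eqnormal}
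(H(\xi)-\lambda-i0)^{-1}=\sum_{k=1}^m\frac{Q_k}{t-t_k-ie_k0}+B(\xi,\lambda),\qquad|B|\le C.
\end{equation}
Here $t_k$ and $Q_k$ depend on $(\eta,\lambda)$, and \eqref{eqa} holds uniformly in $\eta$. In the patch at $\omega$ we have in addition
\begin{equation}\label{eqBlimit}
B(\xi,\lambda)\to-\lambda^{-1}\Pi_\omega\quad\text{as }|\xi|\to\infty,\ \xi/|\xi|\to\omega.
\end{equation}
Finitely many patches cover the compactification. We fix subordinate cutoffs $\chi_j$ with $\sum\chi_j^2=1$, and write $\widetilde h(y,\eta)$ for the Fourier transform in $x'$.

\begin{prop}\label{propfree}
Let $s>\frac12$. The resolvent $R_0(z)=(L_0-z)^{-1}$ extends from each half-plane to $\Ucal_0$ as a locally H\"older continuous function with values in $B(\Lcal^{2,s},\Lcal^{2,-s})$.
\end{prop}
\begin{proof}
Since $(R_0f,g)=\sum_j(R_0\chi_j(D)f,\chi_j(D)g)$, we may assume that $\widehat f$ and $\widehat g$ are supported in one patch. Fix $\eta$. The spectral measure of $H(D_y,\eta)$ between $\widetilde f(\cdot,\eta)$ and $\widetilde g(\cdot,\eta)$ has, near $\lambda_0$, the density
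\begin{equation}\label{eqdensity}
\sum_ke_k\,\widehat g(t_k,\eta)^*Q_k\widehat f(t_k,\eta)=\frac1{2\pi}\iint\widetilde g(y,\eta)^*a(\lambda,y-y')\widetilde f(y',\eta)\,dy\,dy'.
\end{equation}
Let $0<\alpha<\min(1,s-\frac12)$. By \eqref{eqa}, $|a(\lambda,y)-a(\lambda',y)|\le C\jb y^\alpha|\lambda-\lambda'|^\alpha$. So the $C^\alpha$ norm of \eqref{eqdensity} is at most
$$C\|\jb y^s\widetilde f(\cdot,\eta)\|\,\|\jb y^s\widetilde g(\cdot,\eta)\|,$$
with $C$ independent of $\eta$. By the Plemelj--Privalov theorem, the Cauchy transform of the measure satisfies the same $C^\alpha$ bound up to the axis near $\lambda_0$. Now integrate in $\eta$.
\end{proof}

Denote the boundary values by $R_0^\pm(\lambda)$, and let $A(\lambda)=(2\pi i)^{-1}(R_0^+(\lambda)-R_0^-(\lambda))$ be the spectral derivative. Since a cutoff $\chi(D)$ is a contraction commuting with the spectral family,
\begin{equation}\label{eqmono}
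0\le(A(\lambda)\chi(D)f,\chi(D)f)\le(A(\lambda)f,f)=\pi^{-1}\im(R_0^+(\lambda)f,f).
\end{equation}

In the next statement $\|h(y)\|$ is the $\Lcal^2$ norm in $x'$.

\begin{prop}\label{propVolterra}
Let $h=\chi(D)f$, where $f\in\Lcal^{2,s}$, $s>\frac12$, and the cutoff $\chi$ is supported in a patch. For $\lambda$ near $\lambda_0$,
$$R_0^+(\lambda)h=\Vcal h+\Gcal h+B(D,\lambda)h,$$
where
\begin{equation}\label{eqVG}
\|\Vcal h(y)\|\le C\int_{-\infty}^y\|h(y')\|\,dy',\qquad\sup_y\|\Gcal h(y)\|^2\le C\,(A(\lambda)h,h).
\end{equation}
The constant does not depend on $\chi$.
\end{prop}
\begin{proof}
The multiplier $(t-t_k-i0)^{-1}$ has the convolution kernel $ie^{it_ky}1_{y>0}$. The multiplier $(t-t_k+i0)^{-1}$ has the kernel $ie^{it_ky}1_{y>0}-ie^{it_ky}$. By \eqref{eqnormal}, the decomposition holds for each $\eta$, with
\begin{align*}
\widetilde{\Vcal h}(y,\eta)&=i\sum_k\int_{-\infty}^ye^{it_k(y-y')}Q_k\widetilde h(y',\eta)\,dy',\\
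\widetilde{\Gcal h}(y,\eta)&=-i\sqrt{2\pi}\sum_{e_k=-1}e^{it_ky}Q_k\widehat h(t_k,\eta).
\end{align*}
The uniform bounds in the preceding proof justify integration in $\eta$. The first estimate follows from $|Q_k|\le1/c$. The second follows from \eqref{eqdensity}, which gives
\begin{equation}\label{eqtrace}
(A(\lambda)h,h)=\int\sum_k|\mu_k'(t_k)|\,|Q_k\widehat h(t_k,\eta)|^2\,d\eta.\qedhere
\end{equation}
\end{proof}

\begin{cor}\label{cordiv}
Let $\frac12<s\le1$, $\lambda\in\Ucal_0$ and $f\in\Lcal^{2,s}$. If $(A(\lambda)f,f)=0$, then $R_0^+(\lambda)f=R_0^-(\lambda)f$ and $\|R_0^\pm(\lambda)f\|_{s-1}\le C\|f\|_s$, locally uniformly in $\lambda$.
\end{cor}
\begin{proof}
The form $A(\lambda)$ is nonnegative, so $A(\lambda)f=0$. Let $h=\chi_j(D)^2f$. By \eqref{eqmono} and \eqref{eqtrace}, $Q_k\widehat h(t_k,\eta)=0$ for almost every $\eta$. Hence $\Gcal h=0$, and in $\Vcal h$ we may replace $\int_{-\infty}^y$ by $-\int_y^\infty$. It follows that $\|\Vcal h(y)\|\le C\int_{|y'|\ge|y|}\|h(y')\|\,dy'$. Hardy's inequality gives $\|\jb y^{s-1}\Vcal h\|_0\le C\|\jb y^sh\|_0$. Finally, $\jb x^{s-1}\le C\jb y^{s-1}$, and $B(D,\lambda)$ is bounded on $\Lcal^2$.
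\end{proof}

\begin{rem}\label{remplane}
For homogeneous systems in the plane, our hypothesis is necessary for Proposition~\ref{propfree}. Suppose that some $\nu_k\not\equiv0$ in Subsection~\ref{subplane} has a multiple zero. For each $\lambda$ of a suitable sign there are then points $\xi^j\to\infty$ at which the eigenvalue $|\xi|\nu_k$ equals $\lambda$, while all its derivatives tend to zero. Let $w(\xi)$ be the corresponding analytic unit eigenvector, and put $\widehat u_j=\varphi(\xi-\xi^j)w(\xi)$ with $0\ne\varphi\in C_0^\infty$. Then $\|(L_0-\lambda)u_j\|_s\to0$, whereas $\|u_j\|_{-s}\not\to0$.
\end{rem}

\section{\textbf{THE CLASS OF PERTURBED OPERATORS}}\label{secpert}

A potential acts on the static modes as a multiplication operator, and its values have to be excluded. Let $\Sigma$ be the union of $\Tcal\cup\{0\}$ and the set of real $\lambda$ such that
\begin{equation}\label{eqSigma}
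\Pi_\omega(\lambda E(x)-V(x))\Pi_\omega\quad\text{is singular on }\ran\Pi_\omega\text{ for some }x,\omega.
\end{equation}
The set $\Sigma$ is compact. It is finite if $V=0$ or $d=0$, and it equals $\{0\}$ if $M_0=V=0$. Put $\Ucal=\RR\setminus\Sigma$.

\begin{thm}\label{thmLAP}
Let $L_0$ be microhyperbolic at infinity, and assume \eqref{eqSR}.
\begin{enumerate}
\item The eigenvalues of $L$ in $\Ucal$ have finite multiplicity and no accumulation point in $\Ucal$.
\item For every $s>\frac12$, the resolvent $(L-z)^{-1}$ extends from each half-plane to $\Ucal\setminus\sigma_p(L)$ as a locally H\"older continuous function with values in $B(\Lcal^{2,s},\Lcal^{2,-s})$.
\item $L$ has no singular continuous spectrum in $\Ucal$.
\end{enumerate}
\end{thm}

We may assume $\frac12<s<\frac{1+\gamma}2$. We treat the upper half-plane; the lower one is handled in the same way, with the signs $e_k$ reversed in \eqref{eqnormal}. Set
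$$W(z)=z(E-I)-V,\qquad T(z)=I-W(z)R_0(z).$$
By Proposition~\ref{propfree}, $T(z)\in B(\Lcal^{2,s},\Lcal^{2,s})$ is locally H\"older continuous up to $\Ucal$. Denote its boundary value by $T^+(\lambda)$. For nonreal $z$ we have $T(z)=E(L-z)R_0(z)$. So $T(z)$ has the bounded inverse $I+W(z)(L-z)^{-1}E^{-1}$ on $\Lcal^{2,s}$, and
\begin{equation}\label{eqres}
(L-z)^{-1}=R_0(z)T(z)^{-1}E.
\end{equation}

\subsection{\textbf{THE FREDHOLM PROPERTY}}
In general $W(\lambda)R_0^+(\lambda)$ is not compact. The next proposition replaces that property.

\begin{prop}\label{propFred}
Let $\lambda\in\Ucal$. If $f_\nu\to0$ weakly and $T^+(\lambda)f_\nu\to0$ in norm in $\Lcal^{2,s}$, then $\|f_\nu\|_s\to0$. Consequently $T^+(\lambda)$ is a Fredholm operator of index zero.
\end{prop}
\begin{proof}
Write $W=W(\lambda)$ and $u_\nu=R_0^+(\lambda)f_\nu$, and let $o(1)$ denote terms that tend to zero in $\Lcal^{2,s}$. Then $u_\nu\to0$ weakly in $\Lcal^{2,-s}$, and $f_\nu=Wu_\nu+o(1)$. As $W$ is Hermitian,
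\begin{equation}\label{eqflux}
\pi(A(\lambda)f_\nu,f_\nu)=\im(u_\nu,f_\nu)=\im(u_\nu,f_\nu-Wu_\nu)\to0.
\end{equation}
If $\chi$ has compact support, then $\chi(D)f_\nu=o(1)$ by Claim~\ref{claimcompact}. By a partition of unity, it remains to show that each point $\omega$ at infinity has a neighborhood such that $h_\nu=\chi(D)f_\nu=o(1)$ for every cutoff supported in it.

Given $\kappa>0$, use \eqref{eqBlimit} to choose this neighborhood inside the patch at $\omega$, so small that $B'=B+\lambda^{-1}\Pi_\omega$ satisfies $|B'|\le\kappa$ there. The constants below do not depend on $\kappa$. By Claim~\ref{claimcompact},
$$h_\nu-WR_0^+(\lambda)h_\nu=\chi(D)(f_\nu-Wu_\nu)+[\chi(D),W]u_\nu=o(1).$$
By \eqref{eqmono}, \eqref{eqVG} and \eqref{eqflux}, $\sup_y\|\Gcal h_\nu(y)\|\to0$. Moreover $\jb x^s|W|\le C\jb y^{s-1-\gamma}$, which is square integrable in $y$. Hence $W\Gcal h_\nu=o(1)$, and Proposition~\ref{propVolterra} yields
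\begin{equation}\label{eqVolt}
(I+\lambda^{-1}W\Pi_\omega)h_\nu=W\Vcal h_\nu+g_\nu,\qquad g_\nu=WB'(D)h_\nu+o(1).
\end{equation}

The matrix $I+\lambda^{-1}W(x)\Pi_\omega$ is block triangular with respect to $\ran\Pi_\omega\oplus\ker\Pi_\omega$. Its diagonal blocks are $\lambda^{-1}\Pi_\omega(\lambda E-V)\Pi_\omega$ and $I$. By \eqref{eqSigma} it is invertible, and the inverse is bounded in $x$ because $W$ is continuous and vanishes at infinity. Therefore \eqref{eqVG} and \eqref{eqVolt} give
$$\|h_\nu(y)\|\le C\jb y^{-1-\gamma}\int_{-\infty}^y\|h_\nu(y')\|\,dy'+C\|g_\nu(y)\|.$$
By Gronwall's inequality,
$$\int_\RR\|h_\nu(y)\|\,dy\le C\int_\RR\|g_\nu(y)\|\,dy\le C\|g_\nu\|_s.$$
So $\sup_y\|\Vcal h_\nu(y)\|\le C\|g_\nu\|_s$, and hence $\|W\Vcal h_\nu\|_s\le C\|g_\nu\|_s$. Returning to \eqref{eqVolt}, we obtain
$$\|h_\nu\|_s\le C\|g_\nu\|_s\le C_1\kappa\|h_\nu\|_s+\|o(1)\|_s.$$
The choice $\kappa=1/(2C_1)$ proves the first assertion.

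It follows that $T^+(\lambda)$ has a finite-dimensional kernel and closed range. It is a norm limit of the invertible operators $T(\lambda+i\eps)$. The index of semi-Fredholm operators is locally constant \cite[Section IV.5]{Ka}, so its index is zero.
\end{proof}

\subsection{\textbf{THE EXCEPTIONAL SET}}

\begin{claim}\label{claimev}
For $\lambda\in\Ucal$, the map $f\mapsto u=R_0^+(\lambda)f$ is a bijection from $\ker T^+(\lambda)$ onto $\ker(L-\lambda)$, with inverse $u\mapsto W(\lambda)u$. On these spaces $\|u\|_0\le C\|f\|_s$, locally uniformly in $\lambda$.
\end{claim}
\begin{proof}
Let $T^+(\lambda)f=0$, so that $f=Wu$. As in \eqref{eqflux}, $(A(\lambda)f,f)=0$. Corollary~\ref{cordiv} gives $u\in\Lcal^{2,s-1}$, and then $f\in\Lcal^{2,s+\gamma}$. After finitely many such steps we reach $f\in\Lcal^{2,1}$ and $u\in\Lcal^2$, with the stated bound. Since $(L_0-\lambda)u=Wu$, we have $Lu=\lambda u$.

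Conversely, let $Lu=\lambda u$, and put $f=Wu=(L_0-\lambda)u\in\Lcal^{2,s}$. Then
$$R_0(\lambda+i\eps)f=u+i\eps R_0(\lambda+i\eps)u\to u,$$
because $\lambda$ is not an eigenvalue of $L_0$ (Proposition~\ref{propfree}). Thus $u=R_0^+(\lambda)f$ and $T^+(\lambda)f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmLAP}]
Suppose that $u_\nu$ is an infinite orthonormal sequence of eigenfunctions, with eigenvalues $\lambda_\nu\to\lambda\in\Ucal$. Then $f_\nu=W(\lambda_\nu)u_\nu\to0$ weakly in $\Lcal^{2,s}$, and
$$T^+(\lambda)f_\nu=\big(T^+(\lambda)-T^+(\lambda_\nu)\big)f_\nu\to0.$$
By Proposition~\ref{propFred} and Claim~\ref{claimev}, $\|u_\nu\|_0\le C\|f_\nu\|_s\to0$. This contradiction proves (1).

For $\lambda\in\Ucal\setminus\sigma_p(L)$, the operator $T^+(\lambda)$ is injective and of index zero, hence invertible. So (2) follows from \eqref{eqres}. By (2) the spectrum is absolutely continuous in $\Ucal\setminus\sigma_p(L)$, and (3) follows because $\sigma_p(L)$ is countable.
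\end{proof}

\section{\textbf{SPACETIME ESTIMATES and COMPLETENESS}}\label{secwave}

Let $J:\Lcal^2\to\Hcal_E$ be the identity map. Its adjoint is multiplication by $E$.

\begin{thm}\label{thmAC}
Let $L_0$ be microhyperbolic at infinity, and assume \eqref{eqSR}.
\begin{enumerate}
\item For $s>\frac12$ and every compact interval $I\subset\Ucal\setminus\sigma_p(L)$,
\begin{equation}\label{eqsmooth}
\int_\RR\|e^{-itL}1_I(L)u\|_{-s}^2\,dt\le C\|u\|_0^2.
\end{equation}
\item The wave operators
$$\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itL}Je^{-itL_0}1_\Ucal(L_0)$$
exist. They map $\ran1_\Ucal(L_0)$ unitarily onto the orthogonal complement of the eigenfunctions of $L$ in $\ran1_\Ucal(L)$.
\end{enumerate}
\end{thm}
\begin{proof}
We use two standard results \cite[Chapter 4]{Ya}. First, suppose that $G$ is bounded and that $G(L-z)^{-1}G^*$ is uniformly bounded for nonreal $z$ with $\re z\in I$. Then $G$ is \emph{$L$-smooth on $I$}, which means that $\int\|Ge^{-itL}1_I(L)u\|^2dt\le C\|u\|^2$. With $G=\jb x^{-s}:\Hcal_E\to\Lcal^2$, Theorem~\ref{thmLAP} gives \eqref{eqsmooth}. The same estimate holds for $L_0$.

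The second result is the Kato--Lavine theorem. Suppose that $LJ-JL_0=G^*G_0$, where $G$ is bounded and $L$-smooth on $I$, and $G_0$ is $L_0$-bounded and $L_0$-smooth on $I$. Then the strong limits
$$\Omega_\pm(I)=\lim e^{itL}Je^{-itL_0}1_I(L_0),\qquad\Omega_\pm'(I)=\lim e^{itL_0}J^*e^{-itL}1_I(L)$$
exist, intertwine the two operators, and are adjoint to each other. Take $s<\frac{1+\gamma}2$. The hypotheses hold with $G=\jb x^{-s}$ and $G_0=\jb x^s(V-(E-I)L_0)$.

The function $t\mapsto\|e^{-itL}1_I(L)u\|_{-s}$ is uniformly continuous and square integrable, so it tends to zero. The same is true for $L_0$. Both $J^*J-I$ and $JJ^*-I$ act as multiplication by $E-I$. It follows that $\Omega_\pm(I)$ and $\Omega_\pm'(I)$ are isometric on the respective spectral subspaces. Hence $\Omega_\pm(I)$ is unitary from $\ran1_I(L_0)$ onto $\ran1_I(L)$. To finish, exhaust $\Ucal\setminus\sigma_p(L)$ by such intervals, and note that the countable set $\Ucal\cap\sigma_p(L)$ has spectral measure zero for $L_0$.
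\end{proof}

\begin{cor}
In each of the following cases, $L$ has no singular continuous spectrum, and $\Omega_\pm$ map the absolutely continuous subspace of $L_0$ unitarily onto the orthogonal complement of all the eigenfunctions of $L$.
\begin{enumerate}
\item $(M_1,\dots,M_n)$ lies in the open set of full measure of Proposition~\ref{propgeneric}, $M_0$ is arbitrary, and $E,V$ satisfy \eqref{eqSR}.
\item $L$ is the operator of magnetohydrodynamics \eqref{eqMHD} in $\RR^3$, with any continuous density $\varrho>0$ such that $\varrho-1=O(|x|^{-1-\gamma})$.
\end{enumerate}
\end{cor}
\begin{proof}
In both cases $\Sigma$ is finite.
\end{proof}

\section{\textbf{FAILURE OF COMPLETENESS FOR GENERAL SYSTEMS}}\label{seccounter}

\begin{thm}\label{thmcounter}
There are a homogeneous Hermitian system $L_0=M(D)$ in $\RR^3$ and a smooth positive definite $E$, with $E-I$ in the Schwartz class, such that $L=E^{-1}L_0$ has the following properties.
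\begin{enumerate}
\item $L$ has singular continuous spectrum.
\item There is a nonzero vector in the absolutely continuous subspace of $L$ that is orthogonal to the ranges of both wave operators.
\end{enumerate}
The symbol $M(\xi)$ is invertible except on one line through the origin.
\end{thm}

We first construct an embedded eigenvalue in the plane, and then add a variable. The second step could also be applied to the compactly supported Maxwell solution of Demchenko \cite{De}, but the coefficients would then be only H\"older continuous.

\subsection{\textbf{AN EMBEDDED EIGENVALUE IN THE PLANE}}

\begin{prop}\label{propembedded}
There are an elliptic homogeneous Hermitian system $L_*$ in $\RR^2$, a smooth positive definite $E_*$ with $E_*-I$ in the Schwartz class, and a Schwartz function $U\ne0$ such that $L_*U=E_*U$.
\end{prop}

\begin{proof}
\emph{Step 1: a complex characteristic.} For $\xi=(t,b)$ let
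$$Y(t,b)=\begin{pmatrix}2b&t&\sqrt2\,b&0\\t&b&0&\sqrt2\,b\\\sqrt2\,b&0&b&0\\0&\sqrt2\,b&0&2b\end{pmatrix}.$$
Then $\det(Y-z)=z^2(3b-z)^2+t^2(z-b)(2b-z)$. Near $b=3/5$ the equation $\det(Y-I)=0$ has the simple root $t=i\kappa(b)$, where $\kappa>0$ and
$$\kappa(b)^2=\frac{(3b-1)^2}{(1-b)(2b-1)}=8+\frac{(5b-3)^2}{(1-b)(2b-1)}.$$
So $\kappa$ has a nondegenerate local minimum. At this root $\det(Y+I)\ne0$. For $\eps>0$, the Hermitian symbol
$$N(t,b)=\begin{pmatrix}Y&\eps(t-ib)\\\eps(t+ib)&-Y\end{pmatrix}$$
is elliptic, since both diagonal blocks of $N^2$ equal $Y^2+\eps^2|\xi|^2$ and the others vanish. The polynomial
$$p(\xi)=\det(N-I)=\det\big(I-Y^2-\eps^2(t^2+b^2)\big)$$
is real and even in $t$. By the implicit function theorem, for small $\eps$ it still has a simple root $t=i\kappa(b)$, with $\kappa$ real-analytic and with a nondegenerate local minimum $\kappa_0>0$ at some real $b_0$. Replacing $N(t,b)$ by $N(t,\beta b)$ multiplies $\kappa_2=\kappa''(b_0)$ by $\beta^2$. We may therefore assume that $0<\kappa_0\kappa_2<1$.

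\emph{Step 2: a decaying wave in a sector.} Let $(r,\vartheta)$ be polar coordinates in the $x$-plane. For small $|\vartheta|$, let $b=b(x)$ be the complex solution near $b_0$ of $i\kappa'(b)x_1+x_2=0$. Put $\phi(x)=i\kappa(b)x_1+bx_2$. This function is homogeneous of degree one, with $\nabla\phi=(i\kappa(b),b)$, so $p(\nabla\phi)=0$. With $\tau=x_2/x_1$ we have $b-b_0=i\tau/\kappa_2+O(\tau^2)$, and hence
$$\im\phi=r\,h(\vartheta),\qquad h(\vartheta)=\kappa_0+\frac{1-\kappa_0\kappa_2}{2\kappa_2}\,\vartheta^2+O(\vartheta^3).$$
Thus $h$ has a strict local minimum at $0$.

Differentiating $p(i\kappa(b),b)=0$ in $b$ shows that $(\nabla p)(\nabla\phi)=\Gamma(\vartheta)x/r$, with $\Gamma\ne0$. The divergence of this field is $\Gamma/r$. Therefore
$$e^{-i\phi}p(D)e^{i\phi}=-i\Gamma\Big(\partial_r+\frac1{2r}\Big)+\cdots,$$
where the omitted operators lower the degree of homogeneity by at least two. The operator $\partial_r+1/(2r)$ annihilates $r^{-1/2}$, and it multiplies functions of degree $-\frac12-l$ by $-l/r$. So the transport equations can be solved successively. Borel summation gives a symbol $\alpha\sim r^{-1/2}+\sum_{l\ge1}\alpha_l(\vartheta)r^{-1/2-l}$ such that $e^{-i\phi}p(D)(e^{i\phi}\alpha)$ decreases rapidly, together with all its derivatives.

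Since the root is simple, some column $Z(\xi)$ of the adjugate of $N(\xi)-I$ is nonzero at $(i\kappa_0,b_0)$. Let $v=Z(D)(e^{i\phi}\alpha)$. In a small sector $|\vartheta|\le2\vartheta_0$, for large $r$ and every multi-index $j$,
\begin{equation}\label{eqWKB}
|v|\asymp r^{-1/2}e^{-rh(\vartheta)},\qquad\partial^jv=O(|v|),\qquad\partial^j(N(D)-1)v=O(r^{-\infty}|v|).
\end{equation}
We take $\vartheta_0$ so small that $h\ge\kappa_0$ in the sector and, for some $\delta>0$, $h\ge\kappa_0+2\delta$ when $\vartheta_0\le|\vartheta|\le2\vartheta_0$.

\emph{Step 3: covering all directions.} Let $\psi$ be smooth with bounded derivatives, supported in $\{r>1,\ |\vartheta|<2\vartheta_0\}$, and equal to $1$ for $r\ge2$, $|\vartheta|\le\vartheta_0$. Choose rotations $O_1,\dots,O_q$ such that every direction is carried by one of them into $\{|\vartheta|\le\vartheta_0,\ h\le\kappa_0+\delta\}$. For $1\le k\le q$ put $v_k(x)=(\psi v)(O_kx)$ and $N_k(\xi)=N(O_k\xi)$.

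We add one more component. Take a real $\xi^0$ and a unit vector $w$ with $N(\xi^0)w=w$. Put $N_0=N$ and $v_0=\chi(x)e^{i\xi^0\cdot x}w$, with $\chi\in C_0^\infty$ real. Then $\re(v_0^*N(D)v_0)=\chi^2$. Let
$$U_0=(v_0,\dots,v_q),\qquad\mathcal N=\bigoplus_{k=0}^qN_k(D).$$
For large $r$ we have $|U_0|\ge cr^{-1/2}e^{-(\kappa_0+\delta)r}$. Where $\psi$ is being cut off, $v$ and its derivatives are $O(e^{-(\kappa_0+2\delta)r})$. Together with \eqref{eqWKB}, this shows that, as $r\to\infty$,
\begin{equation}\label{eqU}
\partial^jU_0=O(|U_0|),\qquad\partial^j(\mathcal N-1)U_0=O(r^{-\infty}|U_0|).
\end{equation}
The sum $\sum_{k\ge1}\re(v_k^*N_k(D)v_k)$ is thus positive outside some disc. Choosing $\chi$ large on that disc, we get $\re(U_0^*\mathcal NU_0)>0$ everywhere.

\emph{Step 4: the medium.} Define $\overline{\mathcal N}u=\overline{\mathcal N\overline u}$, which is again an elliptic Hermitian system. Put
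$$L_*=\mathcal N\oplus\overline{\mathcal N},\qquad U=(U_0,\overline{U_0}),\qquad\Psi=L_*U.$$
Then $U^*\Psi=2\re(U_0^*\mathcal NU_0)$ is real and positive. We define $E_*$ by the rank-two update familiar from quasi-Newton methods:
$$E_*=I-\frac{UU^*}{|U|^2}+\frac{\Psi\Psi^*}{U^*\Psi}.$$
It is smooth and Hermitian, and $E_*U=\Psi$. It is a sum of two nonnegative matrices. The first vanishes only on multiples of $U$, where the second is positive, so $E_*>0$. By \eqref{eqU}, $U/|U|$ has bounded derivatives and $(\Psi-U)/|U|$ is a Schwartz function. Hence $E_*-I$ is in the Schwartz class.
\end{proof}

\subsection{\textbf{PROOF OF THEOREM~\ref{thmcounter}}}
Write $x=(x',x_3)$ and let $L_0=L_*(D_1,D_2)$, acting in $\RR^3$. Its symbol is singular only on the $\xi_3$-axis.

Let $\mathcal C\subset[0,1]$ be a Cantor set of positive measure. Choose a smooth function $\mu:\RR\to[1,2]$ such that, on $[0,1]$, $\mu'\ge0$ and $\mu'$ vanishes exactly on $\mathcal C$. Choose $\chi\in C_0^\infty(\RR)$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$. Set
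$$E(x)=I+\chi(x_3)\big(E_*(\mu(x_3)x')-I\big).$$
This matrix is positive definite, and $E-I$ is in the Schwartz class of $\RR^3$.

For $g\in\Lcal^2(0,1)$ let $u_g(x)=g(x_3)U(\mu(x_3)x')$. Since $L_*$ is homogeneous, $Lu_g=u_{\mu g}$. So the functions $u_g$ form a closed reducing subspace, on which $L$ is unitarily equivalent to multiplication by $\mu$ in $\Lcal^2(0,1)$.

The function $\mu$ is injective on $[0,1]$, and $\mu(\mathcal C)$ has measure zero. Hence, if $g\ne0$ is supported in $\mathcal C$, the spectral measure of $u_g$ is singular continuous. This proves (1).

If $g\ne0$ vanishes on $\mathcal C$, the spectral measure of $u_g$ is absolutely continuous. This solution never moves, in the sense that $|e^{-itL}u_g|=|u_g|$ pointwise. On the other hand, every free solution $e^{-itL_0}v$ tends to zero in $\Lcal^2_{\rm loc}$. For fixed $x_3$ this holds because $L_*$ is elliptic and has absolutely continuous spectrum, and we then integrate in $x_3$ by dominated convergence. It follows that
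$$(Ee^{-itL}u_g,e^{-itL_0}v)\to0\qquad(t\to\pm\infty)$$
for every $v\in\Lcal^2$. Thus $u_g$ is orthogonal to the ranges of the wave operators, which proves (2).\qed

\begin{rem}
The free operator in this example satisfies the LAP on $\RR\setminus\{0\}$, by Proposition~\ref{propfree} applied to $L_*$ for each $x_3$. What fails is Proposition~\ref{propFred}. Near $\omega=\mathbf e_3$ the group velocities point in all horizontal directions, so no coordinate can serve as the variable $y$. The medium is then able to trap waves of arbitrarily short length.
\end{rem}

\end{document}
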